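\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dv}{\,d\mathrm{vol}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}

\title{The Atiyah--Hirzebruch vanishing theorem on singular spaces\\ with a lower scalar curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Atiyah--Hirzebruch vanishing theorem for the equivariant $L^2$ index of an essentially self-adjoint spin Dirac operator on a stratified pseudomanifold of arbitrary depth, under a lower bound for the scalar curvature. No complex or symplectic structure is needed, and the fixed point set is arbitrary. This is a case of a theorem on incomplete Riemannian manifolds which uses no model for the singularities. For twisted operators we show that the weights of the index lie in the range of the moment map. We deduce a vanishing theorem for the equivariant Atiyah--Patodi--Singer index, and we show by an example that the curvature hypothesis cannot be removed. The proof combines the deformations of Cheeger and Witten and reduces the theorem to the Lichnerowicz formula, without localizing to the fixed points.
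\end{abstract}

\tableofcontents

\section{Introduction}

There are two classical reasons for the index of the Dirac operator on a closed spin manifold to vanish. One is positive scalar curvature, by the formula of Lichnerowicz. The other is a non-trivial circle action, by the theorem of Atiyah and Hirzebruch \cite{AH}. The second was the starting point for Witten's work on rigidity \cite{Witten}, and for the rigidity of elliptic genera \cite{BT}.

Jayasinghe \cite{J} began to extend this circle of ideas to $L^2$ cohomology on stratified spaces, by constructing holomorphic Witten instanton complexes for K\"ahler wedge metrics. For the spin Dirac operator he obtained a vanishing theorem on certain toric hypersurfaces of low degree in projective space. They are assumed to have canonical singularities, isolated fixed points, and local cohomology in a single degree. These hypotheses are there so that the contribution of a singular fixed point can be computed. For a general singularity that contribution is a spectral invariant of the link, and its weights are hard to control.

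In this article we prove the vanishing theorem without computing any local contribution. The condition that replaces the algebraic hypotheses is a lower bound for the scalar curvature. It is vacuous on closed manifolds, so it does not appear in the classical theorem, but on singular spaces the theorem is false without it. We state the results in Subsection \ref{sub:overview}, outline the construction in Subsection \ref{sub:summary}, and discuss earlier work in Subsection \ref{sub:related}.

\subsection{Overview of results and techniques}\label{sub:overview}

Let $(M,g)$ be a connected spin Riemannian manifold of even dimension $n$, without boundary and not necessarily complete. Let $S^1$ act non-trivially by isometries, with generating vector field $V$. We pass to the double cover of the circle if that is needed to lift the action to spinors. The Dirac operator is $D=D^+\oplus D^-$, and we write
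\[
\ind_{S^1}D=[\ker_{L^2}D^+]-[\ker_{L^2}D^-]
\]
for its equivariant $L^2$ index.

The main example is the regular part of a stratified pseudomanifold. There $\rho$ denotes the distance to the singular set, truncated at $1$. The following is proved in Subsection \ref{sub:strat}.

\begin{theorem}[Vanishing on stratified spaces]\label{thm:strat}
Let $M$ be the regular part of a compact stratified pseudomanifold $X$, and let $g$ be a wedge metric for which $D$ is essentially self-adjoint. Suppose that $V$ is bounded, and that one of the following holds.
\begin{enumerate}[(a)]
\item The scalar curvature is bounded below, and $\nabla V$ is bounded.
\item $X$ has no strata of codimension two, $\Ric\le C\rho^{-2}g$, and $\liminf_{\rho\to0}\rho^2\scal\ge0$.
\end{enumerate}
Then $\ind_{S^1}D=0$.
\end{theorem}

For totally geodesic wedge metrics, essential self-adjointness follows from the geometric Witt condition \cite{AGR}. On a cone over a closed manifold the Ricci bound in (b) is automatic, and the last condition says that the cone has non-negative scalar curvature. Thus (b) allows Ricci-flat cones, and all sufficiently narrow cones over links of positive scalar curvature. The fixed point set may meet the singular set in any way, and the action need not be K\"ahler or Hamiltonian.

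The stratification plays no role in the proof. For a compactly supported Lipschitz function $u$ on $M$, put
\begin{equation}\label{eq:q}
q(u)=\int_M\Big(|du|^2+\frac{\scal}{4}u^2\Big)\dv,\qquad \|u\|_{H^1}^2=\|du\|^2+\|u\|^2 .
\end{equation}
Unlabelled norms are $L^2$ norms, and $H^1_0(M)$ is the completion of these functions in $\|\cdot\|_{H^1}$. We use two conditions, each required to hold for all such $u$.
\begin{itemize}
\item[\textbf{(S)}] There are $\epsilon>0$ and $C_0\ge 0$ with $q(u)\ge\epsilon\|du\|^2-C_0\|u\|^2$, and the inclusion $H^1_0(M)\to L^2(M)$ is compact.
\item[\textbf{(K)}] $V$ is bounded, and there is a constant $C_1$ with $\int_M|\nabla V|^2u^2\dv\le C_1\|u\|_{H^1}^2$.
\end{itemize}
The inequality in (S) is a strict form of the finiteness of Perelman's $\lambda$-functional, and it holds whenever $\scal$ is bounded below. The inequality in (K) is automatic under an upper bound for the Ricci curvature (Lemma \ref{lem:bochner}).

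We also allow coefficients in a bundle $E$ with bounded curvature and bounded moment map $\Phi$. Here $\Phi$ is the Hermitian endomorphism which measures the difference between the Lie derivative and the covariant derivative along $V$; see Definition \ref{def:adm}. The following is the main theorem of the article, and is proved in Section \ref{sec:main}.

\begin{theorem}[Vanishing on incomplete manifolds]\label{thm:main}
Assume (S) and (K). Let $E$ be an admissible bundle for which the twisted Dirac operator $D_E$ is essentially self-adjoint on $C_c^\infty(M)$. Then $D_E$ has discrete spectrum, and the following hold.
\begin{enumerate}
\item If $\Phi=0$, then $\ind_{S^1}D_E=0$. In particular this applies to the untwisted operator.
\item If the eigenvalues of $\Phi$ lie in $[a,b]$ at every point, then every weight that occurs in $\ind_{S^1}D_E$ lies in $[a,b]$.
\end{enumerate}
\end{theorem}

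For a closed manifold $Z$, let $\lambda(Z)$ be the lowest eigenvalue of $4d^*d+\scal_Z$. It is positive if $\scal_Z>0$. For isolated singularities all the hypotheses follow from one inequality for this number.

\begin{corollary}[Isolated conic singularities]\label{cor:cones}
Let $n\ge4$. Suppose that outside a compact set $M$ is a finite union of cones $dx^2+x^2g_Z$, $0<x<x_0$, over closed manifolds $Z$ with $\lambda(Z)>n-2$. Then $D$ is essentially self-adjoint and $\ind_{S^1}D=0$.
\end{corollary}

The value $n-2$ is the threshold for the finiteness of Perelman's functional on such spaces \cite{DW,Oz}. The next consequence concerns smooth manifolds only.

\begin{corollary}[Manifolds with boundary]\label{cor:aps}
Let $N$ be a compact connected spin manifold of even dimension with a non-trivial circle action, and with an invariant metric that is a product near the boundary. If $\lambda(\partial N)>0$, then the equivariant Atiyah--Patodi--Singer index of $N$ vanishes.
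\end{corollary}

The curvature hypothesis cannot be dropped, even in the simplest topological situation.

\begin{proposition}\label{prop:sharp}
The suspension of $S^3$ carries a $U(2)$-invariant metric with two conic points for which $D$ is essentially self-adjoint, (K) holds, and the $L^2$ index is $\pm2$.
\end{proposition}

\begin{remark}[What is not proved]
Our results concern the index. We do not show that $\ker D$ itself vanishes, which the holomorphic Morse inequalities give in the cases treated in \cite{J}, and so our theorems do not contain that statement. Nor do we prove the rigidity of elliptic genera on singular spaces. The tangent bundle of a wedge metric has unbounded curvature in general, so Theorem \ref{thm:main} does not apply to it.
\end{remark}

\subsection{Summary of the construction}\label{sub:summary}

Witten's deformation $D+i\tau c(V)$ concentrates the kernel near the zeros of $V$. Its square contains an indefinite term of size $|\tau||\nabla V|$. At a smooth zero this term is beaten by the ground state energy of a harmonic oscillator, which can be computed. At a singular zero no such computation is available.

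We first replace $g$ by its Cheeger deformation $g_t$, which shortens the orbits, and then apply Witten's deformation for $g_t$ with $|\tau|$ of order $\sqrt t$. The argument has four ingredients.
\begin{enumerate}
\item On each weight space, the Dirac operators of $g_t$ and $g$ differ by a term of order zero (Lemma \ref{lem:difference}). So they can be compared on one fixed domain.
\item The scalar curvature of $g_t$ involves the Ricci curvature of $g$, and need not be bounded below. In the quadratic form $q$, however, the Ricci term cancels. What is left is a non-negative gain, of size $t|\nabla V|^2$ near the zeros of $V$ (Lemma \ref{lem:gain}).
\item This gain absorbs the indefinite term of the Witten deformation at every point, with constants that depend only on $n$ (Proposition \ref{prop:estimate}).
\item The deformed operator is therefore injective for large $t$, and it has the same index as $D$ (Propositions \ref{prop:index} and \ref{prop:injective}).
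\end{enumerate}
On a closed manifold this proves the vanishing of the equivariant index without the index theorem or a fixed point formula.

\subsection{Background and related results}\label{sub:related}

Atiyah and Hirzebruch used the Lefschetz fixed point formula. The analytic approach by a deformation with $V$ is due to Witten \cite{Witten}. The theorem has been extended to higher $\widehat A$-genera \cite{BH}, to $\mathbb Z/k$-manifolds \cite{Zhang}, and to proper cocompact actions (see \cite{HS}). On closed manifolds both parts of Theorem \ref{thm:main} are known; for line bundles they follow, for instance, from the multiplicity formulas of Paradan and Vergne \cite{PV}. Apart from orbifolds, the closest result for singular spaces that we know is the theorem of Jayasinghe described above.

The relation between group actions and positive scalar curvature goes back to Lawson and Yau \cite{LY} and B\'erard-Bergery \cite{BB}, and is used for orbit spaces by Lott \cite{Lott}. Wiemeler \cite{Wie} deduced the vanishing of the $\widehat A$-genus on closed manifolds from positive scalar curvature, by way of equivariant bordism. Our argument gives a direct analytic link between the two vanishing theorems.

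The individual tools that we use are known. The metrics $g_t$ are those of Cheeger \cite{Ch}. The decomposition of the Dirac operator of a circle bundle is in Ammann and B\"ar \cite{AB}. Perturbations by differentiation along orbits were used for localization by Fujita, Furuta and Yoshida \cite{FFY}. Lemma \ref{lem:gain} is in the spirit of Perelman's weighted Lichnerowicz formula \cite{Per,BO}. What is new, as far as we know, is the estimate of Proposition \ref{prop:estimate} and its use in place of localization.

The analysis of Dirac operators on singular spaces that we rely on is due to Chou \cite{Chou} for isolated cones, and to Albin and Gell-Redman \cite{AGR} in general. The $L^2$ index is studied as an obstruction to positive scalar curvature in \cite{BPR}.

\section{Background}

We first record the two properties of wedge metrics that we need, and then fix conventions for spinors.

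\subsection{Stratified pseudomanifolds with wedge metrics}

Each singular point of a compact stratified pseudomanifold $X$ has a neighbourhood $B^m\times C(Z)$. Here $B^m$ is a ball, and $C(Z)$ is the truncated cone over a compact stratified pseudomanifold $Z$ of smaller depth and of dimension $k\ge1$. We use the term \emph{wedge metric} in a wide sense. It is a smooth metric on the regular part which, in such neighbourhoods, is quasi-isometric to
\[
dy^2+dx^2+x^2g_Z,\qquad 0<x<1,
\]
for a wedge metric $g_Z$. This includes the metrics of \cite{AGR,J}. In these charts $\rho$ is comparable to $x\rho_Z$, where $\rho_Z=1$ if $Z$ is smooth.

The following inequalities are standard (see \cite{ACM}), and we include the short proof.

\begin{lemma}[Hardy and Rellich]\label{lem:hardy}
Let $M$ be the regular part of $X$, with a wedge metric, and let $0<\alpha<1$. Then
\[
\int_M\rho^{-2\alpha}u^2\dv\le C\|u\|_{H^1}^2
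\]
for all compactly supported Lipschitz functions $u$ on $M$. If $X$ has no strata of codimension two, one may take $\alpha=1$. In all cases $H^1_0(M)\to L^2(M)$ is compact.
\end{lemma}

\begin{proof}
We use induction on the depth. By a Lipschitz partition of unity we may assume that $u$ is supported in one chart. The inductive hypothesis gives
\[
\int_Z\rho_Z^{-2\alpha}u^2\le C\int_Z\big(|d_Zu|^2+u^2\big).
\]
Multiply by $x^{k-2\alpha}$ and integrate in $x$ and $y$. Since $x^{k-2\alpha}\le x^{k-2}$, the first term on the right is bounded by $C\|du\|^2$. For the second we have $k+1-2\alpha>0$, so the one-dimensional Hardy inequality gives
\[
\int_0^1u^2x^{k-2\alpha}\,dx\le\Big(\frac2{k+1-2\alpha}\Big)^2\int_0^1|\partial_xu|^2x^{k+2-2\alpha}\,dx\le C\int_0^1|\partial_xu|^2x^k\,dx .
\]
This proves the inequality. It implies $\int_{\rho<\delta}u^2\le C\delta^{2\alpha}\|u\|_{H^1}^2$. As $\{\rho\ge\delta\}$ is compact, the last statement follows from the ordinary Rellich lemma.
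\end{proof}

\subsection{Spin Dirac operators and circle actions}

Clifford multiplication is skew-Hermitian and satisfies $c(v)^2=-|v|^2$. We extend it to forms by $c(e^{i_1}\wedge\dots\wedge e^{i_p})=c(e_{i_1})\cdots c(e_{i_p})$ for distinct elements of an orthonormal frame. For a real two-form $\omega$ we put $|\omega|^2=\sum_{i<j}\omega_{ij}^2$. Putting $\omega$ in normal form gives the bound
\begin{equation}\label{eq:opnorm}
|c(\omega)|\le\sqrt{n/2}\;|\omega|
\end{equation}
for the operator norm. Let $\xi=g(V,\cdot)$. Since $V$ is a Killing field, $|d\xi|^2=2|\nabla V|^2$.

\begin{definition}\label{def:adm}
Let $E\to M$ be an equivariant Hermitian bundle with an invariant unitary connection $\nabla^E$ of curvature $R^E$. Its \emph{moment map} is the Hermitian endomorphism $\Phi$ defined by $\cL_V=\nabla^E_V+i\Phi$, where $\cL_V$ is the Lie derivative. We call $E$ \emph{admissible} if $R^E$ and $\Phi$ are bounded.
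\end{definition}

Invariance of the connection gives $R^E(V,\cdot)=i\nabla^E\Phi$. In particular, $R^E(V,\cdot)=0$ if $\Phi=0$.

A twisted spinor $\psi$ has \emph{weight} $\mu$ if $\cL_V\psi=i\mu\psi$. Then $|\psi|$ is an invariant function, and Kosmann's formula for the Lie derivative of a spinor reads
\begin{equation}\label{eq:kosmann}
\nabla_V\psi=i(\mu-\Phi)\psi+\tfrac14c(d\xi)\psi .
\end{equation}
We also have
\begin{equation}\label{eq:lich}
D_E^2=\nabla^*\nabla+\tfrac14\scal+c(R^E),\qquad D_E\,c(V)+c(V)D_E=c(d\xi)-2\nabla_V .
\end{equation}
In a local orthonormal frame $e_j$ with coframe $e^j$, and the induced trivialization of the spinor bundle,
\begin{equation}\label{eq:frame}
D_E=\sum_jc(e_j)\big(\nabla^E_{e_j}+\tfrac12\operatorname{div}e_j\big)-\tfrac14c\Big(\sum_je^j\wedge de^j\Big).
\end{equation}
To see this, write the connection term of $D_E$ as $\frac14\sum\Gamma_{ijk}c(e_i)c(e_j)c(e_k)$ with $\Gamma_{ijk}=g(\nabla_{e_i}e_j,e_k)$. The terms with a repeated index give the divergences, and the others give the three-form.

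\begin{lemma}\label{lem:bochner}
For every compactly supported Lipschitz function $u$,
\[
\int_M|\nabla V|^2u^2\le2\int_M\Ric(V,V)u^2+4\int_M|V|^2|du|^2 .
\]
\end{lemma}

\begin{proof}
A Killing field satisfies $\nabla^*\nabla V=\Ric(V)$. Pairing with $u^2V$ gives
\[
\int|\nabla V|^2u^2\le\int\Ric(V,V)u^2+2\int|u|\,|\nabla V|\,|V|\,|du|.
\]
The last term is at most $\frac12\int|\nabla V|^2u^2+2\int|V|^2|du|^2$.
\end{proof}

\section{Operators and domains}\label{sec:domains}

From now until the end of Section \ref{sec:main} we are in the setting of Theorem \ref{thm:main}, and we write $D$ for $D_E$. Let $\cD$ be the completion of the compactly supported smooth sections in the graph norm $\|\psi\|_{\cD}=\|D\psi\|+\|\psi\|$. By hypothesis $D$ is self-adjoint on $\cD$.

\begin{lemma}\label{lem:compact}
For $\psi\in\cD$ we have $\big\||d\xi|\,\psi\big\|\le C\|\psi\|_{\cD}$. The inclusion $\cD\to L^2$ is compact.
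\end{lemma}

\begin{proof}
Let $\psi$ be smooth and compactly supported, and put $u=|\psi|$. By \eqref{eq:lich} and Kato's inequality $|du|\le|\nabla\psi|$, we have $\|D\psi\|^2\ge q(u)-C\|\psi\|^2$. So (S) gives $\|u\|_{H^1}\le C\|\psi\|_{\cD}$. Together with (K) this proves the inequality, which extends to $\cD$ by density.

If $\psi_j$ is bounded in $\cD$, then $|\psi_j|$ is precompact in $L^2$ by (S). Hence the $L^2$ norms of the $\psi_j$ are uniformly small outside a sufficiently large compact set. On compact sets the sequence is precompact by the interior elliptic estimate.
\end{proof}

Thus $D$ has discrete spectrum. Let $\cD_\mu^\pm\subset L^{2,\pm}_\mu$ be the subspaces of weight $\mu$ and of the given chirality, and put $\cD_\mu=\cD^+_\mu\oplus\cD^-_\mu$. Averaging over the circle preserves compact supports. So the compactly supported smooth sections of weight $\mu$ are dense in $\cD_\mu$. The operators $D^\pm:\cD_\mu^\pm\to L^{2,\mp}_\mu$ are Fredholm. If $m_\mu$ is the multiplicity of $\mu$ in $\ind_{S^1}D$, then self-adjointness gives
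\begin{equation}\label{eq:mult}
\ind\big(D^\pm:\cD^\pm_\mu\to L^{2,\mp}_\mu\big)=\pm m_\mu .
\end{equation}

\section{The Cheeger--Witten deformation}

\subsection{The deformed operators}

Let $f=|V|$ and $M^\circ=\{f>0\}$. The zero set of a non-zero Killing field on a connected manifold has codimension at least two. So $M^\circ$ is dense and has full measure. On $M^\circ$ put
\[
e=V/f,\qquad e^0=\xi/f,\qquad\theta=\xi/f^2,\qquad F=d\theta .
\]
Locally $M^\circ$ fibres over a manifold $B$ with the flow lines as fibres. There $g=g_B+f^2\theta^2$, and $f$ and $F$ are pulled back from $B$. From $\xi=f^2\theta$ we get
\begin{equation}\label{eq:dxi}
d\xi=2\,df\wedge e^0+f^2F,\qquad|d\xi|^2=4|df|^2+f^4|F|^2 .
\end{equation}

For $t\ge0$ define
\[
s=s_t=(1+tf^2)^{-1/2},\qquad g_t=g-ts^2\,\xi\otimes\xi .
\]
These are smooth on all of $M$, and $g_t=g_B+s^2f^2\theta^2$ on $M^\circ$. We shall often use
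\begin{equation}\label{eq:s}
1-s^2=tf^2s^2,\qquad\sqrt t\,fs\le1,\qquad d\log s=-(1-s^2)\,d\log f,\qquad d(sf)=s^3df .
\end{equation}

The map which is the identity on $V^\perp$ and sends $e$ to $e/s$ extends to a smooth equivariant isometry $(TM,g)\to(TM,g_t)$. We use it to identify the spinor bundles. The volume form of $g_t$ is $s\dv$, so $\psi\mapsto s^{-1/2}\psi$ is unitary from $L^2(g)$ to $L^2(g_t)$. Let $D^{g_t}$ be the twisted Dirac operator of $g_t$, with $\nabla^E$ unchanged, and let $c_t$ be the Clifford multiplication of $g_t$.

\begin{definition}
For $t\ge0$ and $\kappa\in\mathbb R$ we put
\[
D_t=s^{1/2}D^{g_t}s^{-1/2},\qquad W_{t,\kappa}=D_t+i\kappa\sqrt t\,c_t(V).
\]
\end{definition}

Both operators are symmetric in $L^2(g)$, reverse chirality, and preserve weights. Since $c_t(V)=sf\,c(e)$, the operator $W_{t,\kappa}-D_t$ has norm at most $|\kappa|$, by \eqref{eq:s}.

\begin{lemma}\label{lem:difference}
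On sections of weight $\mu$, over $M^\circ$,
\[
D_t-D=i\beta_1\,c(e)(\mu-\Phi)+\tfrac14\beta_2\,c(e)c(f^2F),\qquad\beta_1=\frac{s^{-1}-1}{f},\quad\beta_2=\frac{1-s}{f}.
\]
The coefficients are $1$-Lipschitz functions of $\sqrt t$, uniformly on $M^\circ$, and
\[
0\le\beta_1\le\sqrt t,\qquad 0\le\beta_2\le\sqrt t\,s .
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:frame} to the frame consisting of $e$ and the horizontal lifts $e_1,\dots,e_{n-1}$ of an orthonormal frame of $B$. For $g_t$ we replace $e$ by $e/s$. These frames commute with $V$, so $\nabla^E_V$ acts on the components of a section of weight $\mu$ as $i(\mu-\Phi)$. The vertical derivative therefore contributes $if^{-1}c(e)(\mu-\Phi)$ for $g$, and $i(sf)^{-1}c(e)(\mu-\Phi)$ for $g_t$.

The vertical unit field is divergence free for both metrics. For $j\ge1$ the divergence of $e_j$ changes by $e_j(\log s)$, and this change is cancelled by the conjugation with $s^{1/2}$.

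In the three-form, the terms with $j\ge1$ are the same for both metrics. The remaining term is $e^0\wedge de^0=f\,e^0\wedge F$. It contributes $-\frac14f\,c(e)c(F)$ for $g$, and $-\frac14sf\,c(e)c(F)$ for $g_t$. This proves the formula.

With $r=\sqrt t$ we have $\partial_r\beta_1=rfs$ and $\partial_r\beta_2=rfs^3$, and both lie in $[0,1]$. Finally, $\beta_2\le(1-s^2)/f=tfs^2\le\sqrt t\,s$.
\end{proof}

\subsection{Bochner identities}

Let $q_t$ be the form \eqref{eq:q} for the metric $g_t$. The next lemma says that the Cheeger deformation increases this form on invariant functions.

\begin{lemma}[The gain]\label{lem:gain}
For every invariant compactly supported Lipschitz function $u$ on $M$,
\[
q_t(s^{-1/2}u)\ge q(u)+\frac1{16}\int_Mts^2|d\xi|^2u^2\dv .
\]
\end{lemma}

\begin{proof}
Put $h=\log s$, a smooth invariant function on $M$, and let $\Delta=\operatorname{div}\operatorname{grad}$ for $g$. The differential of an invariant function has the same norm for $g$ and $g_t$. Integrating by parts,
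\[
\int_M|d(s^{-1/2}u)|^2s\dv=\int_M\big|du-\tfrac12u\,dh\big|^2\dv=\int_M\Big(|du|^2+\big(\tfrac12\Delta h+\tfrac14|dh|^2\big)u^2\Big)\dv .
\]
Hence $q_t(s^{-1/2}u)=q(u)+\int_MGu^2\dv$, where
\[
G=\tfrac14(\scal_{g_t}-\scal_g)+\tfrac12\Delta h+\tfrac14|dh|^2 .
\]

We compute $G$ on $M^\circ$. The formula for the scalar curvature of a Riemannian submersion \cite[Chapter 9]{Besse} gives
\[
\scal_g=\scal_B-2f^{-1}\Delta_Bf-\tfrac12f^2|F|^2 .
\]
The same formula holds for $g_t$, with $sf$ in place of $f$. Since $\Delta h=\Delta_Bh+\langle dh,d\log f\rangle$, we have
\[
\frac{\Delta_B(sf)}{sf}-\frac{\Delta_Bf}{f}=\Delta h+|dh|^2+\langle dh,d\log f\rangle .
\]
So the second derivatives of $h$ cancel in $G$. Using \eqref{eq:s},
\begin{align*}
G&=-\tfrac14|dh|^2-\tfrac12\langle dh,d\log f\rangle+\tfrac18(1-s^2)f^2|F|^2\\
&=ts^2\Big(\tfrac14(1+s^2)|df|^2+\tfrac18f^4|F|^2\Big).
\end{align*}
By \eqref{eq:dxi} this is at least $\frac1{16}ts^2|d\xi|^2$.
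\end{proof}

In an orthonormal frame for $g_t$, the horizontal components of $R^E$ are unchanged. The mixed components are multiplied by $s^{-1}\le1+\sqrt t\,\sup|V|$, and they vanish if $\Phi=0$. So there are constants $C_E,C_E'\ge0$, independent of $t$, with
\begin{equation}\label{eq:curv}
c_t(R^E)\ge-C_E-C_E'\sqrt t,\qquad\text{and}\quad C_E'=0\ \text{ if }\Phi=0 .
\end{equation}

\begin{proposition}[The main estimate]\label{prop:estimate}
Let $\psi$ be a compactly supported smooth section of weight $\mu$, and put $u=|\psi|$. For all $t\ge0$ and $\kappa\in\mathbb R$,
\begin{align*}
\|W_{t,\kappa}\psi\|^2\ \ge\ q(u)&+\int_M\Big(\tfrac1{32}ts^2|d\xi|^2+\kappa^2-(n+1)\kappa^2s^2-C_E\Big)u^2\dv\\
&+\sqrt t\,\big\langle\big(2\kappa(\mu-\Phi)-C_E'\big)\psi,\psi\big\rangle .
\end{align*}
\end{proposition}

\begin{proof}
Put $\tau=\kappa\sqrt t$ and $\xi_t=g_t(V,\cdot)=s^2f^2\theta$. Apply \eqref{eq:kosmann} and \eqref{eq:lich} to the metric $g_t$. On sections of weight $\mu$ they give
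\[
\big(D^{g_t}+i\tau c_t(V)\big)^2=\nabla^*\nabla+\tfrac14\scal_{g_t}+c_t(R^E)+\tau^2s^2f^2+2\tau(\mu-\Phi)+\tfrac{i\tau}2c_t(d\xi_t).
\]
We pair this with $s^{-1/2}\psi$ in $L^2(g_t)$. By Kato's inequality the first two terms contribute at least $q_t(s^{-1/2}u)$, which is bounded below in Lemma \ref{lem:gain}. The third term is estimated by \eqref{eq:curv}. The fourth equals $\kappa^2(1-s^2)$, by \eqref{eq:s}.

For the last term, apply \eqref{eq:dxi} to $g_t$ and use $d(sf)=s^3df$. This gives
\[
|d\xi_t|_{g_t}^2=4s^6|df|^2+s^4f^4|F|^2\le s^4|d\xi|^2 .
\]
By \eqref{eq:opnorm} and the inequality $AB\le\frac1{32}A^2+8B^2$,
\[
\big|\tfrac\tau2c_t(d\xi_t)\big|\le\big(\sqrt t\,s|d\xi|\big)\big(\sqrt{n/8}\,|\kappa|s\big)\le\tfrac1{32}ts^2|d\xi|^2+n\kappa^2s^2 .
\]
Adding the contributions proves the estimate.
\end{proof}

\section{Main technical results}\label{sec:main}

Fix a weight $\mu$. Constants in this section may depend on $\mu$. By \eqref{eq:dxi} we have $|f^2F|\le|d\xi|$. Lemmas \ref{lem:difference} and \ref{lem:compact} therefore give
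\begin{equation}\label{eq:cont}
\|(D_t-D_{t'})\psi\|\le C\,\big|\sqrt t-\sqrt{t'}\big|\,\|\psi\|_{\cD}
\end{equation}
for compactly supported smooth $\psi$ of weight $\mu$. Since $D_0=D$, the operators $D_t$ and $W_{t,\kappa}$ extend to bounded maps $\cD_\mu\to L^2_\mu$, and $D_t$ is norm continuous in $t$.

\subsection{Invariance of the index}

\begin{proposition}\label{prop:index}
For all $t$ and $\kappa$, the operator $W^\pm_{t,\kappa}:\cD^\pm_\mu\to L^{2,\mp}_\mu$ is Fredholm of index $\pm m_\mu$.
\end{proposition}

\begin{proof}
Fix $t$, and let $\psi$ be smooth, compactly supported and of weight $\mu$. Proposition \ref{prop:estimate} with $\kappa=0$, together with (S), gives
\[
\big\|\sqrt t\,s|d\xi|\,\psi\big\|\le C_t\big(\|D_t\psi\|+\|\psi\|\big).
\]
Lemma \ref{lem:difference} bounds $\|(D_t-D)\psi\|$ by a multiple of the left side plus a multiple of $\|\psi\|$. Hence
\[
\|\psi\|_{\cD}\le C_t'\big(\|D_t\psi\|+\|\psi\|\big),
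\]
and by density this holds on $\cD_\mu$.

As $\cD_\mu\to L^2_\mu$ is compact, each $D_t^\pm$ has finite dimensional kernel and closed range. By \eqref{eq:cont} these operators form a norm continuous path of semi-Fredholm operators. The index is constant along such a path, and at $t=0$ it is given by \eqref{eq:mult}. Finally, $W_{t,\kappa}-D_t$ is bounded on $L^2$, so it is compact as a map $\cD_\mu\to L^2_\mu$.
\end{proof}

\subsection{Injectivity and the vanishing theorem}

\begin{proposition}\label{prop:injective}
Suppose that $\Phi=0$, or that the eigenvalues of $\Phi$ lie in $[a,b]$ and $\mu\notin[a,b]$. Then there are $\kappa$ and $t$ such that $\|W_{t,\kappa}\psi\|\ge\|\psi\|$ for all $\psi\in\cD_\mu$.
\end{proposition}

\begin{proof}
We first choose $\kappa$ so that
\[
\kappa^2\ge C_0+C_E+2,\qquad2\kappa(\mu-\Phi)\ge C_E' .
\]
If $\Phi=0$ then $C_E'=0$, and we take $|\kappa|$ large with $\kappa\mu\ge0$. Otherwise we take $\kappa$ large and positive when $\mu>b$, and large and negative when $\mu<a$.

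Let $\psi$ be smooth, compactly supported and of weight $\mu$, and put $u=|\psi|$. Proposition \ref{prop:estimate} and (S) give, for every $t$,
\begin{equation}\label{eq:last}
\|W_{t,\kappa}\psi\|^2\ge\epsilon\|du\|^2+2\|u\|^2-(n+1)\kappa^2\|s_tu\|^2 .
\end{equation}

We have $0<s_t\le1$, and $s_t\to0$ pointwise on $M^\circ$ as $t\to\infty$. So multiplication by $s_t$ tends to zero strongly on $L^2(M)$. The inclusion $H^1_0(M)\to L^2(M)$ is compact, and therefore multiplication by $s_t$ tends to zero in norm as a map $H^1_0(M)\to L^2(M)$. Choose $t$ so large that
\[
(n+1)\kappa^2\|s_tu\|^2\le\min(\epsilon,1)\,\|u\|_{H^1}^2\qquad\text{for all }u\in H^1_0(M).
\]
Then \eqref{eq:last} gives $\|W_{t,\kappa}\psi\|\ge\|\psi\|$, and this extends to $\cD_\mu$ by density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The spectrum is discrete by Lemma \ref{lem:compact}. Let $\mu$ be any weight in case 1, or a weight outside $[a,b]$ in case 2. Choose $\kappa$ and $t$ as in Proposition \ref{prop:injective}. Both $W^+_{t,\kappa}$ and $W^-_{t,\kappa}$ are injective, so both have non-positive index. By Proposition \ref{prop:index} these indices are $m_\mu$ and $-m_\mu$. Hence $m_\mu=0$.
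\end{proof}

\section{Applications: examples and generalizations}

\subsection{Stratified pseudomanifolds}\label{sub:strat}

\begin{proof}[Proof of Theorem \ref{thm:strat}]
The inclusion $H^1_0(M)\to L^2(M)$ is compact by Lemma \ref{lem:hardy}. In case (a), the inequalities in (S) and (K) are immediate.

In case (b), for every $\eta>0$ there is a constant $C_\eta$ with $\scal\ge-\eta\rho^{-2}-C_\eta$. Taking $\eta$ small and using Lemma \ref{lem:hardy} with $\alpha=1$ gives (S). Moreover $\Ric(V,V)\le C\rho^{-2}$, since $V$ is bounded. So Lemmas \ref{lem:bochner} and \ref{lem:hardy} give (K).

In both cases Theorem \ref{thm:main} applies.
\end{proof}

\begin{remark}[Flat bundles]
Suppose that $V$ has a zero in $M$. Then the orbits are null-homotopic, so parallel transport along them lifts the action to any flat unitary bundle on $M$. For this lift $\Phi=0$. Under (S) and (K), the $L^2$ index twisted by such a bundle therefore vanishes whenever the twisted operator is essentially self-adjoint.
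\end{remark}

\begin{remark}[Compact connected groups]
Let a compact connected Lie group $G$ act non-trivially by isometries, and pass to a finite cover that acts on spinors. Suppose that (S) holds, that (K) holds for every generating field, and that $D$ is essentially self-adjoint. Then the $G$-equivariant index of $D$ is zero. Indeed, its character vanishes on every circle that acts non-trivially, and the union of these circles is dense in a maximal torus.
\end{remark}

\subsection{Isolated conic singularities}

We use the following result of Chou \cite{Chou}. On a space with isolated conic singularities, $D$ is essentially self-adjoint if the Dirac operators of the links have no eigenvalue in $(-\frac12,\frac12)$. By the Lichnerowicz formula and Kato's inequality, every Dirac eigenvalue $\nu$ of a closed spin manifold $Z$ satisfies
\begin{equation}\label{eq:link}
\nu^2\ge\lambda(Z)/4 .
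\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:cones}]
Let $k=n-1\ge3$ be the dimension of the links. By \eqref{eq:link} we have $\nu^2>(k-1)/4\ge\frac12$, so $D$ is essentially self-adjoint.

The circle fixes each tip and preserves the distance $x$ to it. Near the tip it therefore acts through isometries of the link. By homogeneity $V$ and $\nabla V$ are bounded, which gives (K).

The scalar curvature of the cone is $x^{-2}(\scal_Z-k(k-1))$. For $u$ supported in the cone, the radial Hardy inequality gives
\[
q(u)\ge\frac{(k-1)^2+\lambda(Z)-k(k-1)}4\int x^{-2}u^2=\frac{\lambda(Z)-(k-1)}4\int x^{-2}u^2 .
\]
The coefficient is positive and $|\scal|\le Cx^{-2}$. Hence $\|du\|^2\le C'q(u)$ for such $u$.

Now choose smooth functions $\chi_j$ with bounded gradients and $\sum\chi_j^2=1$, each supported either in one cone or in a compact set. Then
\[
q(u)=\sum_j q(\chi_ju)-\sum_j\big\||d\chi_j|u\big\|^2,
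\]
which gives the inequality in (S). The inclusion $H^1_0\to L^2$ is compact by Lemma \ref{lem:hardy}, and Theorem \ref{thm:main} applies.
\end{proof}

\subsection{Manifolds with boundary}

Let $N$ be a compact spin manifold of even dimension $n$, whose metric is a product near $Z=\partial N$. Attach a half cylinder $[0,\infty)_r\times Z$ to obtain $(N_\infty,g)$. Choose a positive function $\phi$ that equals $1$ on $N$, depends only on $r$ on the cylinder, and equals $e^{-r}$ for large $r$. In the coordinate $x=e^{-r}$, the metric $\phi^2g$ is conic with link $Z$. We denote the resulting space by $N_c$.

\begin{lemma}\label{lem:conformal}
Suppose that the Dirac operator of $Z$ has no eigenvalue in $[-\frac12,\frac12]$. Then the $L^2$ index of $N_c$ equals the Atiyah--Patodi--Singer index of $N$. The equality is equivariant for any compact group of symmetries.
\end{lemma}

\begin{proof}
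The boundary operator is invertible. So the Atiyah--Patodi--Singer index is the index of the $L^2$ harmonic spinors on $N_\infty$ \cite{APS1}.

By conformal covariance, $\psi\mapsto\phi^{-(n-1)/2}\psi$ identifies harmonic spinors for $g$ with harmonic spinors for $\phi^2g$. The image is square integrable exactly when $\int|\psi|^2\phi\dv_g<\infty$. On the cylinder, $\psi$ is a sum of orthogonal modes $e^{-\nu r}\psi_\nu$, where $\nu$ is an eigenvalue of the boundary operator up to sign. The weighted condition allows the modes with $\nu>-\frac12$, and the unweighted condition allows those with $\nu>0$. By hypothesis these are the same modes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:aps}]
If $\partial N$ is empty, apply Theorem \ref{thm:main} directly. Otherwise $n\ge4$, since a circle has $\lambda=0$. Multiplying the metric by a constant $\delta^2$ leaves the index unchanged and multiplies $\lambda(\partial N)$ by $\delta^{-2}$. So we may assume that $\lambda(\partial N)>n-2$. By \eqref{eq:link}, Lemma \ref{lem:conformal} applies. The equivariant index of $N_c$ vanishes by Corollary \ref{cor:cones}.
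\end{proof}

\begin{remark}[Relative indices]
Let $Z$ be a closed connected spin manifold of odd dimension with a non-trivial circle action. Corollary \ref{cor:aps} applied to $Z\times[0,1]$ shows that any two invariant metrics of positive scalar curvature on $Z$ have vanishing equivariant relative index.
\end{remark}

\subsection{The curvature hypothesis cannot be removed}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $h_T$ be the Berger metric on $S^3$, obtained from the unit round metric by multiplying the length of the Hopf fibres by $T$. It is $U(2)$-invariant and has scalar curvature $8-2T^2$. Up to an overall sign, its Dirac eigenvalues are \cite[\S3.1]{Hit}
\[
\frac T2+\frac jT\quad(\text{multiplicity }2j),\qquad\frac T2\pm\frac1T\sqrt{4jlT^2+(j-l)^2}\quad(\text{multiplicity }j+l),
\]
where $j,l$ run over the positive integers.

An eigenvalue can vanish only if $jl\le T^2/16$. For $1\le T\le5$ this forces $j=l=1$. The corresponding eigenvalue $T/2-2$ has multiplicity two and crosses zero transversally at $T=4$. So the operators at $T=1$ and $T=5$ are invertible, and the spectral flow between them is $\pm2$.

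Give $N=[0,1]_r\times S^3$ the metric $dr^2+\delta^2h_{T(r)}$, where $T(r)$ increases from $1$ to $5$ and is constant near both ends. Its Atiyah--Patodi--Singer index is the spectral flow up to sign \cite{APS3}, and so equals $\pm2$. For small $\delta$ the boundary operator has no eigenvalue in $[-\frac12,\frac12]$.

The space $N_c$ is then the suspension of $S^3$, with a $U(2)$-invariant metric that is conic at both tips. Its Dirac operator is essentially self-adjoint by Chou's theorem, and has index $\pm2$ by Lemma \ref{lem:conformal}. Condition (K) holds for every circle in $U(2)$, as in the proof of Corollary \ref{cor:cones}.
\end{proof}

In this example the link $(S^3,\delta^2h_5)$ has negative scalar curvature. The inequality in (S) is the only hypothesis of Theorem \ref{thm:main} that fails.

\begin{thebibliography}{99}

\bibitem{ACM} K. Akutagawa, G. Carron and R. Mazzeo, \emph{The Yamabe problem on stratified spaces}, Geom. Funct. Anal. 24 (2014), 1039--1079.

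\bibitem{AGR} P. Albin and J. Gell-Redman, \emph{The index formula for families of Dirac type operators on pseudomanifolds}, arXiv:1712.08513.

\bibitem{AB} B. Ammann and C. B\"ar, \emph{The Dirac operator on nilmanifolds and collapsing circle bundles}, Ann. Global Anal. Geom. 16 (1998), 221--253.

\bibitem{AH} M. Atiyah and F. Hirzebruch, \emph{Spin-manifolds and group actions}, in Essays on Topology and Related Topics, Springer, 1970, 18--28.

\bibitem{APS1} M. Atiyah, V. Patodi and I. Singer, \emph{Spectral asymmetry and Riemannian geometry I}, Math. Proc. Cambridge Philos. Soc. 77 (1975), 43--69.

\bibitem{APS3} M. Atiyah, V. Patodi and I. Singer, \emph{Spectral asymmetry and Riemannian geometry III}, Math. Proc. Cambridge Philos. Soc. 79 (1976), 71--99.

\bibitem{BO} J. Baldauf and T. Ozuch, \emph{Spinors and mass on weighted manifolds}, Comm. Math. Phys. 394 (2022), 1153--1172.

\bibitem{BB} L. B\'erard-Bergery, \emph{Scalar curvature and isometry group}, in Spectra of Riemannian Manifolds, Kaigai, Tokyo, 1983, 9--28.

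\bibitem{Besse} A. Besse, \emph{Einstein Manifolds}, Springer, 1987.

\bibitem{BT} R. Bott and C. Taubes, \emph{On the rigidity theorems of Witten}, J. Amer. Math. Soc. 2 (1989), 137--186.

\bibitem{BPR} B. Botvinnik, P. Piazza and J. Rosenberg, \emph{Positive scalar curvature on simply connected spin pseudomanifolds}, arXiv:1908.04420.

\bibitem{BH} W. Browder and W.-C. Hsiang, \emph{$G$-actions and the fundamental group}, Invent. Math. 65 (1982), 411--424.

\bibitem{Ch} J. Cheeger, \emph{Some examples of manifolds of nonnegative curvature}, J. Differential Geom. 8 (1973), 623--628.

\bibitem{Chou} A. W. Chou, \emph{The Dirac operator on spaces with conical singularities and positive scalar curvatures}, Trans. Amer. Math. Soc. 289 (1985), 1--40.

\bibitem{DW} X. Dai and C. Wang, \emph{Perelman's $\lambda$-functional on manifolds with conical singularities}, arXiv:1708.03937.

\bibitem{FFY} H. Fujita, M. Furuta and T. Yoshida, \emph{Torus fibrations and localization of index III}, arXiv:1008.5007.

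\bibitem{Hit} N. Hitchin, \emph{Harmonic spinors}, Adv. Math. 14 (1974), 1--55.

\bibitem{HS} P. Hochs and Y. Song, \emph{An equivariant index for proper actions III: the invariant and discrete series indices}, arXiv:1412.5348.

\bibitem{J} G. Jayasinghe, \emph{Holomorphic Witten instanton complexes on stratified pseudomanifolds with K\"ahler wedge metrics}, arXiv preprint, 2024.

\bibitem{LY} H. B. Lawson and S.-T. Yau, \emph{Scalar curvature, non-abelian group actions, and the degree of symmetry of exotic spheres}, Comment. Math. Helv. 49 (1974), 232--244.

\bibitem{Lott} J. Lott, \emph{Signatures and higher signatures of $S^1$-quotients}, Math. Ann. 316 (2000), 617--657.

\bibitem{Oz} T. Ozuch, \emph{Perelman's functionals on cones and construction of type III Ricci flows coming out of cones}, arXiv:1707.06102.

\bibitem{PV} P.-E. Paradan and M. Vergne, \emph{Equivariant Dirac operators and differentiable geometric invariant theory}, arXiv:1411.7772.

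\bibitem{Per} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem{Wie} M. Wiemeler, \emph{$S^1$-equivariant bordism, invariant metrics of positive scalar curvature, and rigidity of elliptic genera}, arXiv:1506.04073.

\bibitem{Witten} E. Witten, \emph{Fermion quantum numbers in Kaluza--Klein theory}, in Shelter Island II, MIT Press, 1985, 227--277.

\bibitem{Zhang} W. Zhang, \emph{Circle actions and $\mathbf Z/k$-manifolds}, arXiv:math/0306102.

\end{thebibliography}

\end{document}
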